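# Peierls–Nabarro Pinning of Localized States in Discrete Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1-D lattice that interpolates between the Ablowitz–Ladik system and the standard discrete nonlinear Schrödinger (DNLS) equation is studied without a small parameter, whenever the on-site nonlinearity is at least as strong as the intersite one. It is proved that at every frequency there is exactly one site-centered and one bond-centered single-humped state. Both are nondegenerate, and the bond-centered state is unstable. The site-centered state is shown to be the only ground state, so that the Peierls–Nabarro barrier never vanishes. An orbitally stable site-centered state is obtained for every norm. For the DNLS equation in one, two and three dimensions, the exact exponential rate of the barrier in the continuum limit is derived, and a sign conjecture of Jenkinson and Weinstein is proved.

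---

Intrinsic localized states of a nonlinear lattice come in two basic forms, centered on a site or on a bond [1]. Cai, Bishop and Grønbech-Jensen [2] studied them in a lattice, also introduced by Salerno [3], that contains the Ablowitz–Ladik and DNLS equations as limits. Using a trial function, a modulational argument and simulations, they found the sign of the Peierls–Nabarro (PN) energy difference between the two forms and concluded that the dark DNLS equation has stable staggered states. The barrier and the stability of the two forms have since been analyzed near the integrable limit [4] and near the limit of uncoupled sites [5]. For the DNLS equation, both forms exist at all frequencies [6], and energy minimizers exist for all norms [7]. Stefanov, Ross and Kevrekidis [8] proved spectral stability of the minimizers under a nondegeneracy hypothesis, and identified them as site-centered numerically. Near the continuum limit, Jenkinson and Weinstein [9] proved an exponentially small upper bound on the barrier in dimensions $D=1,2,3$ and conjectured its sign. In 1-D the exponentially small effects are described by formal asymptotics and multiprecision computation [10], and separatrix splitting has been treated rigorously for related planar maps [11].

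Here we prove the picture of Ref. [2] at all frequencies, in a parameter range that includes the bright and dark DNLS equations. The sign of the pinning is traced to an umklapp term that can be computed exactly and is positive. We treat in turn uniqueness, the translational mode, the barrier and stability. Last, we prove the conjecture of Ref. [9] with the sharp exponent. Several tools are borrowed. Positivity in Fourier space was used in the spectral theory of solitary waves by Albert [12]. Fourier rearrangement and the analysis of its equality case are due to Lenzmann and Sok [13], and Gupta [14] gave a lattice version. Invariant cones of single-humped sequences appear in Ref. [6]. The passage from fixed frequency to fixed norm follows ideas of Ref. [15].

The lattice of Ref. [2] is

$$i\dot\phi_n=-(1+\mu|\phi_n|^2)(T\phi)_n-2\nu|\phi_n|^2\phi_n,\qquad (T\phi)_n=\phi_{n+1}+\phi_{n-1},\tag{1}$$

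with $\mu\ge0$ and $\phi\in\ell^2$. It conserves the norm and the energy

$$N=\frac1\mu\sum_n\ln(1+\mu|\phi_n|^2),\qquad H=-\langle\phi,T\phi\rangle+\frac{2\nu}{\mu}\left(N-\|\phi\|_2^2\right),$$

understood as limits in the DNLS case $\mu=0$. Our range is $|\nu|\ge\mu$, $\nu\neq0$. The staggering map $\phi_n\to(-1)^n\phi_n^*$ takes solutions to solutions, preserves $N$, and reverses the signs of $\nu$ and $H$. We therefore assume throughout that

$$\nu\ge\mu\ge0,\qquad \nu>0 .$$

Stationary states $\phi=\psi e^{i\Omega t}$ are critical points of the action $S=H+\Omega N$. We take $\Omega>2$, which places the frequency below the phonon band. Put $M=\mu T+2\nu\ge0$ and $\kappa=\mu\Omega+2\nu$. For real $\psi$ the stationary equation has the two equivalent forms

$$(\Omega-T)\psi=\psi^2M\psi,\tag{2}$$

$$T\psi=f(\psi),\qquad f(s)=\Omega s-\frac{\kappa s^3}{1+\mu s^2}.\tag{3}$$

The second variation of $S$ at $\psi>0$ is given by $L=f'(\psi)-T$ on real perturbations and by $L_-=f(\psi)/\psi-T$ on imaginary ones. Both have essential spectrum $[\Omega-2,\Omega+2]$. We have $L\psi<0$ pointwise. Since $L_-\psi=0$, the operator $L_-$ is nonnegative with kernel spanned by $\psi$.

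We label sites by $x\in\mathbb Z+\sigma$, with $\sigma=0$ (site-centered) or $\sigma=\frac12$ (bond-centered). A *fundamental state* is a positive, even $\ell^2$ solution that is nonincreasing in $|x|$. Let

$$P_m(x)=2^{-m}\binom{m}{m/2+x},\qquad m\ge0,\quad m\equiv2\sigma \pmod 2 .$$

Its transform is $\hat P_m(k)=\sum_xP_m(x)e^{-ikx}=\cos^m(k/2)$. Let $\mathcal C$ be the cone of sums $\sum c_mP_m$ with summable $c_m\ge0$. Our first result is the following.

**(A)** *For every $\Omega>2$ and each $\sigma$ there is exactly one fundamental state $\psi^\sigma$. It belongs to $\mathcal C$ and is analytic in $\Omega$.*

We start with existence. Write $b_m(x)=1/[(m/2+x)!\,(m/2-x)!]$, a positive multiple of $P_m$. Vandermonde's identity gives

$$\Big(\frac{m+n}2\Big)!\;b_mb_n=\sum_{j\equiv 2\sigma}\frac{b_j}{\big(\frac{m-j}2\big)!\,\big(\frac{n-j}2\big)!},$$

so $\mathcal C$ is closed under pointwise products. Since $(T+2)P_m=4P_{m+2}$, it is also preserved by

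$$M=\mu(T+2)+2(\nu-\mu)\quad\text{and}\quad(\Omega-T)^{-1}=\sum_{j\ge0}\frac{(T+2)^j}{(\Omega+2)^{j+1}} .$$

Hence $\mathcal F(\psi)=(\Omega-T)^{-1}(\psi^2M\psi)$ maps $\mathcal C$ to itself.

Let $\operatorname{var}$ denote the variance of a nonnegative sequence after normalization to unit sum, so that $\operatorname{var}P_m=m/4$. The product $P_mP_n$ is hypergeometric, with variance

$$\frac{mn}{4(m+n-1)}\le\frac{m+n+2}{16}.$$

Its sum $P_{m+n}(0)$ decreases with $m+n$. Chebyshev's correlation inequality therefore gives $\operatorname{var}\psi^2\le\frac12\operatorname{var}\psi+\frac18$ on $\mathcal C$. Multiplication by $M\psi$, which is nonincreasing in $|x|$, cannot raise the variance. The resolvent adds $2/(\Omega-2)$ to it.

Thus $\mathcal F$, normalized to unit sum, maps the set

$$\Big\{\psi\in\mathcal C:\ \sum_x\psi_x=1,\ \operatorname{var}\psi\le\tfrac14+\tfrac4{\Omega-2}\Big\}$$

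continuously into itself. This set is convex and compact in $\ell^1$, so Schauder's theorem gives a fixed point. As $\mathcal F$ is cubic, a multiple of the fixed point solves Eq. (2) and is fundamental.

For uniqueness, we first show that $L$ has no even null vector at *any* fundamental state. The differences $z_x=\psi_{x-1}-\psi_x$ obey

$$z_{x+1}+z_{x-1}=s_xz_x,\qquad s_x=f[\psi_x,\psi_{x-1}],\tag{4}$$

where $f[a,b]$ is the divided difference. At the center, $z_{1/2}=0$ or $z_0=-z_1$. For $x\ge\sigma+1$ we have $z_x>0$, since otherwise Eq. (4) makes $\psi$ constant. It follows that $s_x>-1$ there. For $\mu>0$,

$$f[a,b]=-\frac{2\nu}\mu+\frac\kappa\mu\,\frac{1-\mu ab}{(1+\mu a^2)(1+\mu b^2)} .$$

So $a=\psi_x<b=\psi_{x-1}$ satisfy $\mu ab<1$. Direct calculation now gives

$$e_x\equiv f'(a)-s_x=\frac{\kappa(b-a)(b+2a-\mu a^2b)}{(1+\mu a^2)^2(1+\mu b^2)}>0,$$

$$s_x-f'(b)=\frac{\kappa(b-a)(a+2b-\mu ab^2)}{(1+\mu a^2)(1+\mu b^2)^2}\le2e_x.\tag{5}$$

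In particular, $(Lz)_x=e_xz_x$ for $x\ge\sigma+1$.

Suppose $Lw=0$ with $w\in\ell^2$ even and nonzero. Far from the center $f'(\psi_x)>2$, so we may take $w$ positive there. Summation by parts gives

$$z_xw_{x-1}-z_{x-1}w_x=\sum_{y\ge x}e_yz_yw_y,\qquad x\ge\sigma+1 .\tag{6}$$

By downward induction, $w_x>0$ for all $x>0$. Since $\langle w,L\psi\rangle=0$ and $L\psi<0$, we must have $\sigma=0$ and $w_0<0$. Equation (6) at $x=1$ gives $0<-w_0/w_1\le1-e_1$, and Eq. (5) gives $-f'(\psi_0)<1+2e_1$. But $(Lw)_0=0$ then requires

$$2=f'(\psi_0)\,w_0/w_1\le(1+2e_1)(1-e_1)\le\tfrac98,$$

a contradiction.

Every fundamental state therefore continues uniquely and analytically in $(\mu,\nu,\Omega)$ among even sequences. It stays fundamental. Indeed, strict inequalities persist on a finite window, and outside it $f(\psi)/\psi>2$ forces a decaying solution to be monotone and of one sign.

The fundamental states also form a compact set over any compact set of parameters. Let $s_*^2=(\Omega-2)/(2\mu+2\nu)$, so that $f(s_*)=2s_*$. The equation at the center gives $s_*^2<\psi_\sigma^2<\Omega/2\nu$. Any sequence of states thus has a subsequence converging pointwise to a nonzero solution, which tends to $0$ or $s_*$ at infinity. The value $s_*$ is impossible: since $f'(s_*)<2$, Eq. (4) would have positive solutions on arbitrarily long intervals where $s_x$ stays below a constant less than 2, contrary to Sturm comparison. The tails therefore decay geometrically and uniformly, and the convergence is in $\ell^2$.

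The parameter region is connected, so the number of fundamental states is constant on it. We count them at $\mu=0$, $\Omega\to\infty$. There $y=\psi\sqrt{2\nu/\Omega}$ satisfies $y-y^3=Ty/\Omega$ and $1-2/\Omega<y_\sigma^2<1$. The bound $s_{\sigma+1}>-1$ gives $y_\sigma y_{\sigma+1}<3/\Omega$. So $y$ tends uniformly to the indicator of $|x|=\sigma$, near which the implicit function theorem in $\ell^\infty$ allows one solution. This proves (A).

We next consider the odd, or translational, mode. Its eigenvalue is exponentially small near the band edge, but its sign can be found exactly.

**(B)** *For every $\Omega>2$, the operator $L$ is invertible at both states. It has exactly one negative eigenvalue at $\psi^0$ and exactly two at $\psi^{1/2}$. The state $\psi^{1/2}$ has an exponentially growing odd mode and is orbitally unstable.*

On odd sequences define the linearization of $\mathcal F$,

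$$Kw=(\Omega-T)^{-1}\left[\psi^2Mw+2\psi(M\psi)w\right].$$

The sine transform $\check w(k)=\sum_xw_x\sin kx$ identifies odd sequences with $L^2(0,\pi)$. Multiplication by $P_m$ becomes the integral kernel

$$\frac1{2\pi}\Big[\cos^m\frac{k-k'}2-\cos^m\frac{k+k'}2\Big],$$

which is strictly positive on $(0,\pi)^2$ for $m\ge1$ and zero for $m=0$. The sequences $\psi^2$ and $\psi M\psi$ lie in $\mathcal C$ and are not multiples of $P_0$. Hence $K$ has a bounded, strictly positive kernel. By the Jentzsch–Perron theorem, its spectral radius $r>0$ is an eigenvalue, and the adjoint has a positive eigenfunction $\chi$ for $r$.

To compare $r$ with 1, let $\Psi$ be the function on $\mathbb R$ whose Fourier transform is $u=\hat\psi\,\mathbf 1_{[-\pi,\pi]}$. It interpolates $\psi$. The function $\Phi=\Psi^2M\Psi$ has transform

$$W=(2\pi)^{-2}\,u*u*\big[(2\mu\cos k+2\nu)u\big].$$

By (A), all three factors are nonnegative, even and nonincreasing in $|k|$. The same is then true of $W$, and $W(\pi)>W(3\pi)=0$. With $\epsilon=e^{2\pi i\sigma}=\pm1$, Eq. (2) reads

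$$(\Omega-2\cos k)\hat\psi(k)=W(k)+\epsilon\,[W(k-2\pi)+W(k+2\pi)],\qquad |k|<\pi.\tag{7}$$

Take $w_x=-\Psi'(x)$, so that $\check w=k\hat\psi$. Then $(\Omega-T)Kw$ is $-\Phi'$ sampled on the lattice. Its sine transform is the right side of Eq. (7) with each $W(p)$ replaced by $pW(p)$. Subtracting this from $k$ times Eq. (7) leaves only umklapp terms:

$$(\Omega-2\cos k)\,(1-K)\check w=2\pi\epsilon\,[W(2\pi-k)-W(2\pi+k)].\tag{8}$$

The bracket is nonnegative on $(0,\pi)$ and not identically zero. Dividing by $\Omega-2\cos k$ and pairing with $\chi$, we find $r<1$ for $\sigma=0$ and $r>1$ for $\sigma=\frac12$.

To return to $L$, note that

$$(\Omega-T)(1-tK)=(1+t\mu\psi^2)L_t,\qquad L_t=\frac{\Omega-2t\psi(\nu\psi+M\psi)}{1+t\mu\psi^2}-T .$$

The self-adjoint operators $L_t$ decrease strictly with $t\ge0$, with $L_0>0$ and $L_1=L$. Their lowest odd eigenvalue crosses zero at $t=1/r$.

For $\sigma=0$, therefore, $L$ is positive on odd sequences, and hence on the codimension-one subspace $w_0=0$. Since $\langle\psi,L\psi\rangle<0$, it has one negative eigenvalue and no kernel.

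For $\sigma=\frac12$, $L$ has an odd and an even negative direction. The operator $L-e$ has the positive solution $z$ on $x\ge\frac32$, with $z_{1/2}=0$. So $L$ is positive on the codimension-two subspace $w_{\pm1/2}=0$. It thus has two negative eigenvalues and no kernel.

Finally, linearize Eq. (1) with $\phi=e^{i\Omega t}(\psi+w_1+iw_2)$ and $J=1+\mu\psi^2$. This gives $\dot w_1=JL_-w_2$ and $\dot w_2=-JLw_1$. On odd sequences $Z=JL_-J$ is positive definite. For $\sigma=\frac12$, the operator $Z^{1/2}LZ^{1/2}$ therefore has a negative eigenvalue, and $\ddot w_1=-ZLw_1$ has a growing solution. Equation (1) is a smooth ordinary differential equation in $\ell^2$, and the spectrum of its linearization off the imaginary axis is discrete. The unstable manifold theorem then gives a nonstationary solution that leaves the orbit of $\psi^{1/2}$. This proves (B).

We come to the PN barrier itself. Write

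$$S(\phi)=\langle\phi,(\Omega-T)\phi\rangle-\sum_xG(|\phi_x|),\qquad G(s)=\int_0^s\frac{2\kappa y^3\,dy}{1+\mu y^2}.$$

For $\phi\ne0$, the quantity $t^{-1}\frac{d}{dt}S(t\phi)$ decreases strictly from a positive value to $-2\langle\phi,M\phi\rangle/\mu<0$, or to $-\infty$ if $\mu=0$. Each ray thus carries one maximum of $S$. These maxima form the Nehari manifold $\mathcal M_\Omega$, which contains all nonzero stationary states of frequency $\Omega$. Put $c=\inf_{\mathcal M_\Omega}S$. Any path from $0$ to a point with $S<0$ meets $\mathcal M_\Omega$, and so reaches the level $c$.

**(C)** *For every $\Omega>2$, the only minimizer of $S$ on $\mathcal M_\Omega$, up to phase and lattice translation, is $\psi^0$. In particular $S(\psi^{1/2})>S(\psi^0)$.*

We first obtain a minimizer. Taking moduli and then ordering the entries as $\phi_0\ge\phi_1\ge\phi_{-1}\ge\phi_2\ge\cdots$ does not lower $\langle\phi,T\phi\rangle$ [16]. So there is an ordered minimizing sequence. On $\mathcal M_\Omega$,

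$$S=\sum_x\int_0^{|\phi_x|}\frac{2\kappa y^3\,dy}{(1+\mu y^2)^2},\qquad(\Omega-2)\|\phi\|_2^2\le\kappa\|\phi\|_4^4 .$$

These relations bound the sequence in $\ell^\infty$, $\ell^4$ and $\ell^2$, and keep $\phi_0$ away from zero. Ordered sequences that are bounded in $\ell^2$ are precompact in $\ell^4$. A limit $\phi\neq0$ then satisfies $S(t\phi)\le c$ for all $t$. A multiple of it is a minimizer, and $c>0$.

Let $\psi$ be any nonnegative minimizer. It solves Eq. (3), so it is positive and decays exponentially. We claim that it is symmetric about a site. Set

$$\varphi=M\psi/\kappa=\psi/(1+\mu\psi^2).$$

For a real sequence $a$ on $\mathbb Z$, let $a^\#$ be the sequence with transform $|\hat a|$. Writing sums of powers as convolutions shows that

$$\sum_x(a_x^\#)^{2j}\ge\sum_xa_x^{2j},\qquad a_0^\#=\|a^\#\|_\infty\ge\|a\|_\infty .$$

Since $M\ge0$, we have $\varphi^\#=M\psi^\#/\kappa$. Suppose that $\delta=\|\varphi^\#\|_4^4-\|\varphi\|_4^4$ is positive. For $\mu=0$ this gives $\max_tS(t\psi^\#)<c$, which is impossible.

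For $\mu>0$ the nonlinearity saturates, and we use a curved path. Scale to $\mu=1$ and put $U(b,s)=\ln(1+b^2)-2sb$. Expanding $\langle\phi-t\psi^\#,M(\phi-t\psi^\#)\rangle\ge0$ gives, for real $\phi$,

$$S(\phi)/\kappa\le t^2\langle\psi,\varphi\rangle+\sum_xU(\phi_x,t\varphi^\#_x).\tag{9}$$

For $|s|\le\frac12$, the function $U(\cdot,s)$ has the critical point

$$\gamma(s)=\frac{1-\sqrt{1-4s^2}}{2s}=s+s^3+2s^5+\cdots .$$

The critical value is $-g(s)$, where $g=2\int_0^s\gamma=s^2+\frac12s^4+\cdots$ is even with positive coefficients. For $s>0$, as $b$ increases from $\gamma(s)$ to $1/\gamma(s)$, $U$ rises by an amount $\Pi(s)$, and afterwards it falls to $-\infty$. Here $\Pi'=2\gamma-2/\gamma\le0$ and $\Pi(\frac12)=0$.

Define $E(t)=t^2\langle\psi,\varphi\rangle-\sum_xg(t\varphi_x)$ for $0\le t\le1/(2\|\varphi\|_\infty)$. This interval contains both $1$ and $t_1=1/(2\varphi_0^\#)$. Because $\gamma(\varphi_x)=\min(\psi_x,1/\psi_x)$,

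$$c/\kappa=E(1)+\sum_{y:\,\psi_y>1}\Pi(\varphi_y).\tag{10}$$

Moreover, $E'(t)/t$ is decreasing, and $E'(1)=2\langle\psi-\gamma(\varphi),\varphi\rangle\ge0$.

Follow the path $\phi=\gamma(t\varphi^\#)$ from $t=0$ to some $\tau\le t_1$. Then hold the other entries fixed and send $\phi_0\to+\infty$. By Eq. (9), on the two legs respectively,

$$S/\kappa\le E(t)-\tfrac12\delta t^4,\qquad S/\kappa\le E(\tau)-\tfrac12\delta\tau^4+\Pi(\tau\varphi_0^\#),$$

and $S\to-\infty$ at the end.

If $\psi\le1$ everywhere, then $E$ is maximal at $t=1$, and we take $\tau=t_1$, for which $\Pi$ vanishes. If some $\psi_y>1$, we take $\tau=\min(1,t_1)$. Then $E(t)\le E(1)$ for $t\le\tau$, and $\Pi(\tau\varphi_0^\#)\le\Pi(\varphi_y)$. In both cases Eq. (10) shows that the path stays strictly below $c$, a contradiction.

Hence $\delta=0$, which means $|\hat\varphi*\hat\varphi|=|\hat\varphi|*|\hat\varphi|$ on the circle. So the phase of $\hat\varphi(k)\hat\varphi(k')$ depends only on $k+k'$. Near $k=0$ the phase of $\hat\varphi$ is then continuous and additive, hence linear. Thus $p(k)=e^{ikx_0}\hat\varphi(k)$ is real near $0$ for some real $x_0$, and by analyticity it is real on the whole line. The product $p(k)p(k')$ is nonnegative whenever $p(\frac{k+k'}2)\ne0$, hence always, so $p\ge0$. Now $p(2\pi)=e^{2\pi ix_0}p(0)$ forces $x_0\in\mathbb Z$. So $\varphi$ is symmetric about the site $x_0$, and so is $\psi$, because $M$ is injective.

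By (A), an ordered minimizer is therefore $\psi^0$. For an arbitrary minimizer $\phi$, both $|\phi|$ and its ordering are minimizers, and $\phi$ has constant phase. So $|\phi|$ is site-symmetric and takes the same values as $\psi^0$. Its center must carry the unique maximum $\psi_0^0$, and Eq. (3) determines the rest. This proves (C).

The barrier at fixed norm, and stability, follow from (B) and (C).

**(D)** *For every $\mathcal N>0$, the minimum of $H$ at $N=\mathcal N$ is attained, and only by states $\psi^0$ up to phase and translation. Each minimizer is orbitally stable in $\ell^2$, modulo phase alone. So is $\psi^0$ at any frequency where $dN(\psi^0)/d\Omega>0$.*

Let $\Gamma(\Omega)=c(\Omega)-\Omega\mathcal N$. This function is analytic, and $\Gamma'=N(\psi^0)-\mathcal N$. The trial ray through $e^{-\sqrt{\Omega-2}\,|x|}$ gives $c=O((\Omega-2)^{3/2})$ as $\Omega\to2$. The bound $\psi_0>s_*$ gives $N(\psi^0)\to\infty$ as $\Omega\to\infty$. So $\Gamma$ attains its minimum, at isolated interior points, and $\min\Gamma<-2\mathcal N$.

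Every $\phi\ne0$ satisfies $\frac{d}{dt}S(t\phi)|_{t=1}=0$ for exactly one real $\Omega=\Omega(\phi)$, which depends smoothly on $\phi$. If $\Omega(\phi)\le2$, then $H+2N$ increases along the segment from $0$ to $\phi$, so $H(\phi)\ge-2N(\phi)$. Otherwise, with $\Omega=\Omega(\phi)$,

$$H(\phi)=[S(\phi)-c(\Omega)]+\Gamma(\Omega)+\Omega\,[\mathcal N-N(\phi)].\tag{11}$$

By (C), the minimizers at norm $\mathcal N$ are exactly the states $\psi^0$ at the global minima of $\Gamma$.

Now let $\Omega_0$ be any strict local minimum of $\Gamma$, which covers both cases in (D). By (B), $L$ is positive definite on $\{L\psi^0\}^\perp$, the real tangent space of $\mathcal M_\Omega$. Also $L_-$ is positive definite on $\{\psi^0\}^\perp$. Locally, and uniformly for $\Omega$ near $\Omega_0$, the first bracket in Eq. (11) therefore controls the squared distance from $\phi$ to the phase orbit of $\psi^0(\Omega)$. The term $\Gamma(\Omega)-\Gamma(\Omega_0)$ controls $|\Omega-\Omega_0|$. Conservation of $H$ and $N$ keeps both small for all time, which proves (D).

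Last, we determine the size of the barrier near the band edge. Take $\mu=0$, scale to $\nu=\frac12$, and let $T$ be the sum over nearest neighbors in $\mathbb Z^D$, $D=1,2,3$. Put $\Omega=2D+\alpha^2$. The Hamiltonian of Ref. [9] is $\mathcal H=H+2DN$, so that $S=\mathcal H+\alpha^2N$.

Let $Q(y)=\int\hat Q(q)e^{iq\cdot y}dq$ be the positive radial decaying solution of $Q-\Delta Q=Q^3$. We use two known facts. The $L^2$ kernel of $1-\Delta-3Q^2$ is spanned by the $\partial_jQ$ [17], and $\hat Q$ is nonnegative and radially nonincreasing [13]. The equation $(1+|q|^2)\hat Q=\hat Q^{*3}$ then makes $\hat Q$ strictly positive. Define

$$a=\sup\Big\{b\ge0:\ \int e^{b|q|}\hat Q\,dq<\infty\Big\}.$$

For $\sigma\in\{0,\frac12\}^D$ and small $\alpha$, let $\psi^\sigma$ be the state of Ref. [9] on $\mathbb Z^D+\sigma$. It is even in each coordinate, and its rescaled Fourier transform tends to $\hat Q$ in $L^1\cap L^2$. Let $d_\sigma$ count the nonzero entries of $\sigma$, and put $B_\sigma=S(\psi^\sigma)-S(\psi^0)$.

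**(E)** *We have $0<a<\infty$. For $\sigma,\sigma'\neq0$ and small $\alpha$, $B_\sigma$ is positive. As $\alpha\to0$,*

$$\alpha\ln B_\sigma\to-2\pi a,\qquad B_\sigma/B_{\sigma'}\to d_\sigma/d_{\sigma'},\tag{12}$$

$$N(\psi^\sigma)-N(\psi^0)\sim\frac{\pi a}{\alpha^{3}}B_\sigma,\qquad \mathcal H(\psi^0)-\mathcal H(\psi^\sigma)\sim\frac{\pi a}{\alpha}B_\sigma.\tag{13}$$

That the two differences in Eq. (13) are positive and exponentially small is Conjecture 2 of Ref. [9]. In 1-D, $a=\pi/2$, and the rate $e^{-\pi^2/\alpha}$ agrees with Ref. [10].

For the proof, write $\alpha^2=\eta h^2$, with $\eta$ in a small complex disc about 1, and

$$\psi_x=h\int_{\mathbb R^D}u(q)e^{ihq\cdot x}dq .$$

Let $m_h=4h^{-2}\sum_j\sin^2(hq_j/2)$ and $m_0=|q|^2$. The norm $\|u\|_b=\|e^{b|q|}u\|_{L^1}+\|e^{b|q|}u\|_{L^\infty}$ is submultiplicative under convolution. It is finite for $\hat Q$ if $b=0$ or $b<a$.

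Let $\mathcal B$ be the ball $|q|\le R$. Set $A=0$ on $\mathcal B+2\pi\mathbb Z^D/h$ (on $\mathcal B$ alone if $h=0$), and $A=(\eta+m_h)^{-1}$ elsewhere. Then $|A|\le3R^{-2}$. Let $\ell$ be continuous on $\mathcal B$, even in each variable, and zero outside. For large fixed $R$ and $\|\ell\|_b\le4\|\hat Q\|_b$, the equation

$$u=\ell+A\,u^{*3}\tag{14}$$

is solved by contraction, uniformly in $h$ and analytically in $(\ell,\eta)$. Iteration expresses $u$ as a sum, with positive coefficients, of integrals of products of factors $\ell$ and $A$.

At $h=0$, $\eta=1$, $\ell=\hat Q|_{\mathcal B}$, the solution with $b=0$ is $\hat Q$. Since $\|\ell\|_b\le e^{bR}\|\ell\|_0$, the same contraction works for small $b>0$. Hence $a>0$, and from now on we take $0<b<a$.

On $\mathbb Z^D+\sigma$ the lattice transform of $\psi$ is proportional to $\sum_ne^{2\pi in\cdot\sigma}u(q+2\pi n/h)$, which equals $\ell$ on $\mathcal B$. By Eq. (14), the stationary equation holds in the rest of the Brillouin zone. On $\mathcal B$ it becomes

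$$F_\sigma(\ell)\equiv(\eta+m_h)\ell-\sum_{n\in\mathbb Z^D}e^{2\pi in\cdot\sigma}\rho_n(\ell)=0,\qquad\rho_n=u^{*3}(\,\cdot+2\pi n/h)|_{\mathcal B},$$

where $\rho_n=O(e^{-2\pi b|n|/h})$. Parseval's identity gives $dS=c_h\int_{\mathcal B}F_\sigma\,d\ell$, with $c_h=2(2\pi)^Dh^{4-D}$. Integrating along a ray,

$$\frac S{c_h}=\frac12\int_{\mathcal B}(\eta+m_h)\ell^2-\sum_ne^{2\pi in\cdot\sigma}V_n(\ell),\qquad V_n=\int_0^1\!dt\int_{\mathcal B}\ell\,\rho_n(t\ell).\tag{15}$$

Let $F_*$ be $F_\sigma$ with only the term $n=0$ kept. As $h\to0$, both maps converge uniformly to the $h=0$ version of $F_*$, because $\|(A-A|_{h=0})e^{-b|q|}\|_0\to0$. The derivative of the limit at $\ell=\hat Q|_{\mathcal B}$, $\eta=1$ is an invertible multiplication plus a compact operator. It is injective, since $1-\Delta-3Q^2$ has no even null vector, and so it is invertible.

Thus $F_*$ and $F_\sigma$ have locally unique zeros $\ell_*$ and $\ell_\sigma$, analytic in a fixed $\eta$-disc, with $\ell_\sigma-\ell_*=O(e^{-2\pi b/h})$. For real $\eta$ near 1, $\ell_*$ is bounded below by a positive constant. By uniqueness it is invariant under permutations of the coordinates.

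The zero $\ell_\sigma$ gives $\psi^\sigma$. Indeed, the transform of $\psi^\sigma$ on $\mathcal B$ converges uniformly, by the stationary equation, and it determines the rest through the same contraction in $L^1$.

Since $\ell_\sigma$ is a critical point of the action (15), replacing it by $\ell_*$ changes $S/c_h$ by $O(e^{-4\pi b/h})$. Let $\mathbf e$ be a unit lattice vector and $V(\eta)=V_{\mathbf e}(\ell_*)$. Uniformly in the disc,

$$B_\sigma=c_h\left[4d_\sigma V(\eta)+O\big(e^{-2\sqrt2\pi b/h}\big)\right],\qquad V=O(e^{-2\pi b/h}).\tag{16}$$

We now bound $V(1)$ from below. The function $u$ built from $\ell_*$ is nonnegative and tends to $\hat Q$ uniformly. It satisfies $(1+|q|^2)u\ge u^{*3}$ for $|q|\le\pi/h$. Let $w(t)=\inf_{|q-t\mathbf e|\le1}u(q)$. For $t_i\ge0$ with $t=t_1+t_2+t_3\le2\pi/(3h)$,

$$w(t)\ge c_1(1+t)^{-2}\,w(t_1)w(t_2)w(t_3).\tag{17}$$

For a small constant $c_2>0$, the function $v(t)=c_2w(t)/t$ therefore obeys $v(3t)\ge v(t)^3$ for $t\ge1$ in this range. At $h=0$, iterating this inequality shows that $a<\infty$.

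Given $b'>a$, the definition of $a$ and the monotonicity of $\hat Q$ provide $t_0\ge1$ with $v(t_0)>e^{-b't_0}$ at $h=0$. The same holds for small $h$. Hence $w(3^jt_0)\ge e^{-b'3^jt_0}$ as long as $3^jt_0\le2\pi/(3h)$. Write $2\pi/(3h)$ as a remainder in $[0,t_0)$ plus $O(|\ln h|)$ numbers of the form $3^jt_0$. Add these one at a time using Eq. (17) with $t_3=0$, and convolve three times at the end. The result is

$$\int_{\mathcal B}\ell_*\,\rho_{\mathbf e}(\ell_*)\ge\exp\left(-2\pi b'/h-C\ln^2h\right).\tag{18}$$

Let $V^{(j)}\ge0$ be the part of $V$ of degree $j$ in $\ell$. The left side of Eq. (18) is $\sum_jjV^{(j)}$. Cauchy's estimate gives $V^{(j)}\le C2^{-j}$. So, whenever this sum exceeds $e^{-C/h}$, degrees larger than a suitable multiple of $1/h$ contribute less than half of it, and

$$\sum_jjV^{(j)}\le(C'/h)\,V.\tag{19}$$

Equations (16), (18) and (19) now prove Eq. (12), because $B_\sigma$ does not depend on $R$ and the numbers $b<a<b'$ are arbitrary.

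It remains to differentiate. Fix $b$ with $\sqrt2\,b>a$. By Eqs. (12) and (16), $h\ln V(\eta)\to-2\pi a/\sqrt\eta$ uniformly for real $\eta$ near 1, so Eq. (19) holds there too. Each term of $V^{(j)}$ is an integral of a product of $j$ factors $\ell_*$ and some factors $A$. We have $\partial_\eta^2\ln\ell_*\ge-C$, and $\ln A$ is convex in $\eta$ on the fixed set where $A\ne0$.

The second logarithmic derivative of an integral of positive terms is at least the weighted mean of their second logarithmic derivatives. Equation (19) thus gives $(\ln V)''\ge-C/h$, so $h\ln V+C\eta^2$ is convex. Convergence of convex functions to a differentiable limit implies convergence of their derivatives. Hence $hV'(1)/V(1)\to\pi a$.

By Cauchy's estimate, the error in Eq. (16) may be differentiated in $\eta$. We obtain $dB_\sigma/d(\alpha^2)\sim\pi a\alpha^{-3}B_\sigma$. Along each family $dS/d(\alpha^2)=N$ and $\mathcal H=S-\alpha^2N$, which gives Eq. (13) and proves (E).

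To summarize, for $|\nu|\ge\mu$, $\nu\ne0$, the two fundamental states are unique and nondegenerate at every frequency, the PN barrier has a fixed sign, and the bond-centered state is always unstable. For $\nu<0$, which includes the dark DNLS equation, the staggering map turns (D) into a statement about maxima of $H$. For every norm, an orbitally stable staggered state then sits on a site at the top of the PN potential, while bond-centered states of that norm have lower energy and are unstable. This is the negative-mass behavior proposed in Ref. [2].

Three questions are not settled here. Our positivity arguments do not cover $0<|\nu|<\mu$. We have proved stability for every norm, but we have not shown that $N(\psi^0)$ increases at every frequency. Finally, Eq. (12) fixes the exponential rate of the barrier but not its prefactor.

---

[1] A. J. Sievers and S. Takeno, Phys. Rev. Lett. **61**, 970 (1988); J. B. Page, Phys. Rev. B **41**, 7835 (1990).

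[2] D. Cai, A. R. Bishop, and N. Grønbech-Jensen, Phys. Rev. Lett. **72**, 591 (1994).

[3] M. Salerno, Phys. Rev. A **46**, 6856 (1992).

[4] Yu. S. Kivshar and D. K. Campbell, Phys. Rev. E **48**, 3077 (1993); T. Kapitula and P. Kevrekidis, Nonlinearity **14**, 533 (2001).

[5] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994); D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[6] W.-X. Qin and X. Xiao, Nonlinearity **20**, 2305 (2007); M. Herrmann, Discrete Contin. Dyn. Syst. **31**, 737 (2011); see also V. M. Rothos, arXiv:2610.22166.

[7] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[8] A. G. Stefanov, R. M. Ross, and P. G. Kevrekidis, arXiv:2111.00118.

[9] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016); numbering as in arXiv:1405.3892.

[10] C. J. Lustri, P. G. Kevrekidis, and S. J. Chapman, arXiv:2501.08534; R. Kusdiantara, F. T. Adriano, and H. Susanto, arXiv:2609.27663, and references therein.

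[11] V. Gelfreich and D. Sauzin, Ann. Inst. Fourier **51**, 513 (2001); P. Martín, D. Sauzin, and T. M. Seara, Discrete Contin. Dyn. Syst. **31**, 301 (2011).

[12] J. P. Albert, Commun. Partial Differ. Equ. **17**, 1 (1992).

[13] E. Lenzmann and J. Sok, arXiv:1805.06294, Theorems 1 and 3.

[14] S. Gupta, arXiv:2403.10270.

[15] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); S. Dovetta, E. Serra, and P. Tilli, Math. Ann. **385**, 1545 (2023).

[16] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Theorem 371.

[17] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).
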